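\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kb}{\ra\la}
\newcommand{\Nmax}{N_{\max}}

\begin{document}

\title{Particle-conserving circuit ansatz for bosonic systems with an asymptotically minimal number of gates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A variational circuit that respects a conservation law should be able to reach every state the law allows, at the lowest possible cost. For bosons stored in binary, the binary encoded multilevel particles ansatz (BEMPA) conserves particle number with one-parameter gates on two and three qubits. Its completeness was recently established by Lie-algebraic methods, which leave the required number of gates undetermined. Here we determine this number to leading order. For $M\geq3$ modes, any number of qubits per mode and any particle number, we construct a fixed circuit of $(1+O(1/M))D$ BEMPA gates that exactly prepares every real state in a sector of dimension $D$. No circuit with fewer than $D-1$ gates can do so. The circuit uses no ancillas and has depth $O(D/M+\log M)$, which is optimal for a fixed mode truncation. With two modes, completeness can fail at every depth. We extend the construction to complex amplitudes and to arbitrary rotations of a sector. For hard-core bosons it prepares any fixed-Hamming-weight state with optimal size and depth in the ancilla-free model, whereas earlier size-optimal circuits need ancillas.
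\end{abstract}

\maketitle

\textit{Introduction.} Many models of interest for quantum simulation conserve the number of particles. In the Variational Quantum Eigensolver (VQE) \cite{peruzzo} it pays to build this symmetry into the circuit, so that the optimizer never leaves the physical sector. For fermions and spins, gates that preserve Hamming weight are enough \cite{gard,arrazola}. Bosons stored in binary are harder to treat, because different qubits carry different numbers of particles.

Bahrami and Sawaya addressed this with the binary encoded multilevel particles ansatz (BEMPA) \cite{bempa}. It has a two-qubit gate $\hat A$, which moves an excitation between bits of equal significance, and a three-qubit gate $\hat B$, which performs a carry. They tested the ansatz numerically and postulated that it can reach every state of a given particle number. Stergiou and Sawaya \cite{stergiou} later derived this property by showing that the gates generate the Lie algebra $\mathfrak{so}(D)$ on a sector of dimension $D$.

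That argument does not say how long the circuit must be. Counting parameters shows that $D-1$ gates are necessary, but each gate rotates many pairs of basis states at once, so setting one amplitude disturbs others. Reference \cite{stergiou} gives a test for whether a circuit with $D-1$ parameters covers an open patch of states, and notes that covering all states generally calls for more parameters.

In this letter we show that the necessary excess is a vanishing fraction. For $M\geq3$ modes we arrange $(1+O(1/M))D$ BEMPA gates, without ancillas, so that every real state of the sector is reached exactly. The bound is uniform in the particle number and in the number of qubits per mode. For a fixed truncation, the same circuit has optimal depth. For a fixed truncation and away from nearly empty or nearly full sectors, we also reach the optimal leading constant for preparing several orthogonal states and for implementing all of $SO(D)$.

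The closest quantitative results concern hard-core bosons, that is, states of Hamming weight $N$ on $M$ qubits. These can be prepared with $O(ND)$ elementary gates and no ancillas \cite{raveh,farias}. Luo and Li \cite{luo} reached $O(D)$ gates with $M-3$ ancillas, and Li \textit{et al.} \cite{li} reached $O(D)$ gates and logarithmic depth with $O(D)$ ancillas. These counts allow gates that change the particle number. Optimal ancilla-free circuits are known for the special case of Dicke states \cite{huang}. The parameter-efficient conserving circuits of Gard \textit{et al.} \cite{gard} lack a general proof of completeness \cite{stergiou}. Marvian \cite{marvian} gave general criteria for the universality of gates with an Abelian symmetry, and Bai and Marvian \cite{bai} synthesized any weight-conserving unitary on $D$ basis states from $O(M^2D^2)$ conserving gates and at most two ancillas. To our knowledge, even an $O(D)$ bound for BEMPA was not previously available.

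\textit{Hamiltonian model.} Our motivating example is the Bose-Hubbard model \cite{fisher} on $M$ modes,
\begin{equation}\label{eq:bh}
\hat H=-\omega_t\sum_{\la i,j\ra}(\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i)+\omega_{\rm int}\sum_{i}\hat n_i(\hat n_i-1).
\end{equation}
Each mode is truncated to $d=2^K$ levels and stored in $K$ qubits in standard binary. The particle number $N$ lies between $0$ and $\Nmax=M(d-1)$. We identify Fock states with bit strings, write $\Omega$ for the set of those with $N$ particles, and set $D=|\Omega|$. The \emph{sector} is the span of $\Omega$. Since $\hat H$ is real, its eigenvectors can be chosen real, and vectors are real below unless we say otherwise. Nothing else about $\hat H$ enters the construction.

\textit{Methods.} As in Ref.~\cite{bempa}, we group the $M$ qubits of significance $2^k$ into block $k$, for $0\le k<K$. The BEMPA gates are $\hat A_{ab}(\theta)=e^{\theta J_{ab}}$ and $\hat B_{abc}(\theta)=e^{\theta J_{abc}}$, with
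\begin{equation}\label{eq:gates}
\begin{split}
J_{ab}&=|01\kb10|-|10\kb01|,\\
J_{abc}&=|001\kb110|-|110\kb001|.
\end{split}
\end{equation}
Here $a,b$ are any two qubits of one block and $c$ is any qubit of the next higher block.

A \emph{layout} is a sequence of gate positions with the angles left free. It is \emph{complete} if, starting from one Fock state, it produces every unit vector of the sector up to sign. We will work in reverse, and say that a layout \emph{collapses} a sector if suitable angles send any given vector to a multiple of one fixed Fock state. A collapsing layout read backwards is complete.

A layout of $g$ gates defines a smooth map from a $g$-dimensional torus to the sphere $S^{D-1}$. Its image has measure zero if $g<D-1$. There are finitely many such layouts and initial Fock states, so almost every state needs $D-1$ gates, even with a layout tailored to it. To approach this bound, nearly every gate must eliminate one amplitude. We achieve this with three ingredients.

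The first is a \emph{two-level rotation}, which mixes two chosen Fock states and fixes the rest of $\Omega$. Appendix~\ref{app:two} builds it from $O(MK)$ gates when the two states are coupled by a single gate, and from $O(M^2K^2)$ gates in general. This already gives a complete layout, but at many gates per amplitude. We therefore use these rotations sparingly.

The second ingredient is a case in which almost no gate is wasted. A state of two excitations on $m$ qubits is an antisymmetric $m\times m$ matrix. The $\hat A$ gates between consecutive qubits act on it as free-fermion orbital rotations \cite{kivlichan}, and $\binom m2$ of them bring it to a normal form with at most $m/2$ terms. Thus $\binom m2$ amplitudes are collapsed by $\binom m2+O(m)$ gates. The normal form plays the role that the Schmidt decomposition plays in Ref.~\cite{plesch}.

The third ingredient extends this efficiency to any particle number. We partition almost all of $\Omega$ into product sets $Q\times C$, called \emph{tiles}, where $C$ consists of $\binom m2$ strings on part of block $0$ and $Q$ consists of strings on the other qubits. One permutation turns $C$ into the set of two-excitation strings on $m$ qubits, simultaneously for all elements of $Q$. The resulting two-excitation states are then emptied one after another. The orbital rotations are applied \emph{without controls}, so they also disturb the states outside the tile. However, their product is again a single orbital rotation, and it is undone once at the end of the tile. Appendix~\ref{app:tiles} gives the details.

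\textit{Resource counts.} Constants in $O(\cdot)$ are absolute unless we say otherwise. The upper bounds in our main result are proved in Appendices~\ref{app:one} and~\ref{app:many}.

\begin{theorem}\label{thm:main}
For all $M\ge3$, $K\geq1$ and $0<N<\Nmax$, there is a complete layout on the $MK$ system qubits with at most
\begin{equation}
\big(1+O(1/M)\big)D
\end{equation}
gates and depth $O(D/M+\log M)$. Every complete layout has at least $D-1$ gates.
\end{theorem}

For fixed $K$ the depth is optimal up to a constant. A layer holds at most $MK/2$ gates, so the depth is at least $2(D-1)/(MK)$. The logarithm matters only for $N=1$ and $N=\Nmax-1$, since otherwise $D\ge\binom M2$. In those two cases a layer at most doubles the number of nonzero amplitudes, so $\log_2M$ layers are needed.

The hypothesis $M\ge3$ cannot be dropped. If $M=2$ and $N$ is odd, block $0$ always reads $01$ or $10$, and every $\hat B$ gate that touches it acts trivially. This block therefore never becomes entangled with the others. For $3\le N\le\Nmax-3$ the sector contains such entangled states, so no layout is complete. For example, take $d=4$, $N=3$, $\omega_t>0$ and $\omega_{\rm int}=0$. The ground state of Eq.~\eqref{eq:bh} has amplitudes $(1,\sqrt3,\sqrt3,1)/\sqrt8$, and its largest Schmidt coefficient between the blocks is $(1+\sqrt3)/\sqrt8$. No BEMPA circuit acting on a Fock state exceeds the fidelity $(2+\sqrt3)/4\approx0.933$. The completeness statements of Refs.~\cite{bempa,stergiou} should thus be read with $M\geq 3$.

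For excited states and dynamics, one needs a circuit with a prescribed action on several inputs. Appendix~\ref{app:ext} proves the following two extensions.

\begin{theorem}\label{thm:frames}
Fix $K$, and let $M\ge3$, $27\le N\le\Nmax-27$ and $1\le p<D$. There is a layout that maps $p$ fixed Fock states to any $p$ orthonormal vectors of the sector, with at most
\begin{equation}\label{eq:frames}
\big(1+O(1/M)\big)\big[pD-p(p+1)/2\big]
\end{equation}
gates. The implied constant depends only on $K$, and the quantity in square brackets is a lower bound. In particular, $(1+O(1/M))\binom D2$ gates implement every element of $SO(D)$.
\end{theorem}

\begin{corollary}\label{cor:complex}
Inserting $(1+O(1/M))D$ one-qubit phase gates into the layout of Theorem~\ref{thm:main} makes it reach every complex state of the sector, up to a global phase, with the same order of depth. The circuit compiles to at most $(2+O(1/M))D$ CNOTs and $O(D)$ one-qubit gates.
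\end{corollary}

Before compilation, the total gate count in Corollary~\ref{cor:complex} matches the $2D-2$ parameters of a complex state to leading order. Table~\ref{tab:compare} compares the case $K=1$ with earlier work. There the orders of size and depth are optimal among all ancilla-free circuits of one- and two-qubit gates. Indeed, a gate has $O(1)$ parameters, a layer has $O(M)$, and correlating one qubit with all others takes $\Omega(\log M)$ layers.

\begin{table}
\caption{Exact preparation of arbitrary states of Hamming weight $N\le M/2$ on $M$ qubits, with $D=\binom MN$.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & CNOTs & Depth & Ancillas\\
\hline
\cite{raveh,farias} & $O(ND)$ & $O(ND)$ & $0$\\
\cite{luo} & $O(D)$ & $O(D)$ & $M-3$\\
\cite{li} & $O(D)$ & $O(\log D)$ & $O(D)$\\
This work & $(2+O(\frac1M))D$ & $O(\frac DM+\log M)$ & $0$
\end{tabular}
\end{ruledtabular}
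\end{table}

\textit{Conclusion.} We have shown that, to leading order in the number of modes, a complete BEMPA circuit needs exactly one gate per basis state. The compact encoding, the absence of ancillas and the use of uncontrolled gates affect only lower-order terms. The layout is explicit, and the angles for a given target follow from state-vector updates and factorizations of matrices of size at most $M$.

Our results are analytic, and they concern what the circuit can represent. They do not address the convergence of an optimizer. The constants in the correction terms are large and unoptimized, so we claim no advantage for few-mode instances. At finite density $D$ is exponential in $M$, and a scalable ansatz must still exploit the structure of its target. The exact minimum gate count, and the optimal depth when $K$ grows, remain open.

\appendix

\section{Derivation of two-level rotations}\label{app:two}

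Two Fock states are \emph{neighbors} if some gate mixes them, and we call the passage from one to the other an $\hat A$ move or a $\hat B$ move. Let
\begin{equation}
E_{xy}=|y\kb x|-|x\kb y|,\qquad R_{xy}(\theta)=e^{\theta E_{xy}}.
\end{equation}
Each generator in Eq.~\eqref{eq:gates} is a sum of terms $\pm E_{xy}$ over disjoint pairs of neighbors. A \emph{quarter turn}, $\theta=\pi/2$, therefore permutes Fock states up to signs. Flipping all qubits sends $\theta$ to $-\theta$ in both gates and $N$ to $\Nmax-N$. We call this particle-hole symmetry.

\begin{lemma}\label{lem:path}
Any two states of $\Omega$ are joined by at most $3h$ moves, where $h=\min(MK,N)$.
\end{lemma}

\begin{proof}
A string in $\Omega$ has at most $h$ ones. Apply moves $110\to001$ until none is possible. Each removes a one, so there are at most $h$ of them. In the final string, a block with two or more ones has only full blocks above it. Hence, if block $k$ is not full, the blocks below it hold fewer than $2^k$ particles in total. The block weights are thus those obtained by filling the blocks greedily from the top, and they depend only on $N$. Two strings with equal block weights are joined by at most $h$ moves of type $\hat A$.
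\end{proof}

We need two identities. For $a,b,c$ in one block, conjugation by $\hat A_{ca}(\pi/2)$ sends $|1\kb0|_c$ to $Z_c|1\kb0|_a$, so
\begin{equation}\label{eq:dress}
\hat A_{ca}(\tfrac\pi2)\,\hat A_{cb}(\theta)\,\hat A_{ca}(-\tfrac\pi2)=e^{\theta Z_cJ_{ab}}.
\end{equation}
This is a finite form of the $Z$ dressing of Ref.~\cite{stergiou}; see also Ref.~\cite{bai}. The controlled gate $\exp[\theta(1\pm Z_c)J_{ab}/2]$ therefore costs four gates. At $\theta=\pi/2$ it is a \emph{conditional swap} of $a$ and $b$, up to signs, and either value of $c$ may trigger it.

Next, let $J$ be a sum of terms $\pm E_{xy}$ over disjoint pairs, and let $F$ be diagonal with entries $\pm1$. The terms of $J$ commute, so, as in the standard construction of controlled rotations \cite{barenco},
\begin{equation}\label{eq:filter}
e^{\theta J/2}\,F\,e^{-\theta J/2}\,F=e^{\theta J_F}.
\end{equation}
Here $J_F=(J-FJF)/2$ retains exactly the pairs on which $F$ takes opposite signs.

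\begin{lemma}\label{lem:two}
Let $M\geq3$ and let $x,y\in\Omega$ be distinct. There is a layout that, for any $\theta$ and suitable angles, acts on the sector as $R_{xy}(\theta)$. It has $O(MK)$ gates if $x$ and $y$ are neighbors, and $O(MKh)$ gates in general.
\end{lemma}

\begin{proof}
The general case follows from the first. Take a shortest path from $x$ to $y$, and conjugate the rotation on its last step by quarter turns of the rotations on the preceding steps. So let $x,y$ be neighbors. By symmetry we may assume $1\le N\le\Nmax/2$.

\emph{Step 1: a reference state.} Let $L\le K$ be maximal with $2^L-1\le N$. Then $N\le(M-1)(2^L-1)$. For $L<K$ this follows from $N\le2^{L+1}-2$, and for $L=K$ from $N\le\Nmax/2$. Put $2^L-1$ particles in the first mode, none in the second, and the rest in the other modes with at most $2^L-1$ in each. In the resulting string $x^*$, each block below $L$ contains both a zero and a one, and all other blocks are empty.

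\emph{Step 2: rotations at the reference state.} Choose $a,a'$ in block $0$ with $x^*_a\neq x^*_{a'}$. For each block $k<L$ we form a list $q_1,\dots,q_\mu$ of qubits. The list of block $0$ starts with $a$ and contains all of that block except $a'$. Each later list contains its whole block, and starts with a qubit whose value in $x^*$ differs from that of the last qubit of the previous list.

Define a circuit $P$ that treats the lists in order. Within a list, for $j=2,\dots,\mu-1$, it swaps $q_{j-1}$ and $q_j$ on the condition that $q_{j+1}$ has its value in $x^*$. If there is a next list, it then applies $\hat B(\pi/2)$ to $q_{\mu-1}$, $q_\mu$ and the first qubit $q_1'$ of that list. The circuit $P$ is a signed permutation with $O(MK)$ gates.

For an input string $u$, follow the bit $\tau$ held at the successive positions $q_1,\dots,q_{\mu-1},q_1',\dots$, starting from $\tau=u_a$. Each operation combines $\tau$ with two qubits that still have their input values. Working modulo $2$, a conditional swap gives
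\begin{equation}
\tau\mapsto\delta\,\tau+(1+\delta)\,u_{q_j},
\end{equation}
where $\delta$ is $1$ if $u$ and $x^*$ agree on $q_{j+1}$, and $0$ otherwise. The third output of $\hat B(\pi/2)$ is the majority of its inputs, so this gate gives
\begin{equation}
\tau\mapsto(u_{q_\mu}+u_{q_1'})\,\tau+u_{q_\mu}u_{q_1'}.
\end{equation}
The final value is $\tau=\phi(u)u_a+\chi(u)$. Here $\phi$ is the product of the coefficients of $\tau$ above, neither $\phi$ nor $\chi$ depends on $u_a$ or $u_{a'}$, and $\phi(x^*)=1$.

On the last two qubits of the last list we have $\hat A(\pi)=Z_{q_{\mu-1}}Z_{q_\mu}$. The circuit $F=P^{-1}\hat A(\pi)P$ is diagonal with entries $(-1)^{\tau+u_{q_\mu}}$, because the signs in $P$ cancel. Let $J$ be $J_{aa'}$ controlled on the second qubit of the first list having its value in $x^*$. Equation~\eqref{eq:filter} implements $e^{\theta J_F}$ with $O(MK)$ gates. A string $u$ belongs to a pair of $J_F$ exactly when $u_a\ne u_{a'}$, the control is satisfied, and $\phi(u)=1$.

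Such a string agrees with $x^*$ on block $0$, up to exchanging $a$ and $a'$. In each later list it agrees with $x^*$ on $q_3,\dots,q_\mu$. It also agrees on $q_1$, whose value must be opposite to that of the last qubit of the previous list. Hence only $q_2$ can differ in each of the blocks $1,\dots,L-1$. If $u\in\Omega$, comparing particle numbers gives
\begin{equation}
\sum_{k=1}^{L-1}2^k\epsilon_k+2^L\nu=0,\qquad \epsilon_k\in\{0,\pm1\},
\end{equation}
where $\epsilon_k$ is the difference on $q_2$ in block $k$, and $2^L\nu$ counts the particles of $u$ in blocks $L$ and above. The lowest nonzero $\epsilon_k$ would contradict this equation modulo $2^{k+1}$. So all $\epsilon_k$ vanish, and $\nu=0$. On the sector, $e^{\theta J_F}$ is therefore the two-level rotation between $x^*$ and the neighbor obtained by exchanging $a$ and $a'$.

\emph{Step 3: transport.} Since $M\ge3$, there are two choices of $\{a,a'\}$. They give rotations between $x^*$ and two distinct neighbors. Conjugating one by a quarter turn of the other gives the rotation between those neighbors. By Lemma~\ref{lem:path}, a signed permutation made of $O(MK)$ quarter turns of gates maps $x^*$ to $\pm x$. Conjugating by it yields all three two-level rotations among $x$ and two other states $z_1,z_2$, each with $O(MK)$ gates.

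If $y\in\{z_1,z_2\}$, we are done. Otherwise let $J$ generate the gate that mixes $x$ and $y$. The diagonal operator $F_i=R_{xz_i}(\pi)$ equals $-1$ exactly on $x$ and $z_i$. Apply Eq.~\eqref{eq:filter} with $F_1$, and apply it again to the result with $F_2$. The first application retains $\{x,y\}$ and the pair containing $z_1$, if there is one. The second retains $\{x,y\}$, and retains the other pair only if it is $\{z_1,z_2\}$. In that case we cancel it with $R_{z_1z_2}$. The total is $O(MK)$ gates.
\end{proof}

Lemma~\ref{lem:two} also applies to a subsystem, such as the lowest few blocks, or three or more qubits of block $0$. The circuit then touches only that subsystem. We make no assumption about its action on the subsystem's other sectors, beyond particle conservation.

\section{Two-excitation states and tiles}\label{app:tiles}

Number $m\geq2$ qubits of one block by $1,\dots,m$. Identify the string with ones at $i_1<\dots<i_w$ with $e_{i_1}\wedge\dots\wedge e_{i_w}$, and let $\Gamma(V)$ be the induced action of $V\in SO(m)$ on these exterior products. On the whole space of the $m$ qubits,
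\begin{equation}\label{eq:rep}
\Gamma(V)\Gamma(V')=\Gamma(VV').
\end{equation}
The gate $\hat A_{i,i+1}(\theta)$ is $\Gamma$ of the rotation by $\theta$ in the $(i,i+1)$ plane. Any $V\in SO(m)$ is reduced to the identity by $\binom m2$ such rotations, which clear its subdiagonal entries column by column from the bottom, keeping the pivots nonnegative. The sweep of each column can begin two steps after that of the previous one. Hence a fixed layout of $\binom m2$ gates and depth $O(m)$ implements every $\Gamma(V)$ \cite{reck,kivlichan}.

\begin{lemma}\label{lem:pair}
Every vector of weight two on $m$ qubits is sent to a multiple of $|110\cdots0\ra$ by $S\,\Gamma(V)$, for some $V\in SO(m)$ and some circuit $S$ with a fixed layout of at most $5m/2$ gates on these qubits.
\end{lemma}

\begin{proof}
By the normal form of a real antisymmetric matrix, some $\Gamma(V)$ brings the vector to $\sum_{i\le m/2}\lambda_i\,e_{2i-1}\wedge e_{2i}$. We can arrange $\det V=1$ by changing the sign of $\lambda_1$. For $i=2,3,\dots$, swap qubits $1$ and $2i-1$ on the condition that qubit $2i$ is one. This affects only the $i$th term, which becomes $\pm\lambda_i\,e_1\wedge e_{2i}$. One $\hat A$ gate on qubits $2$ and $2i$ merges it into the term $e_1\wedge e_2$ and leaves the later terms unchanged.
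\end{proof}

Let $X$ be a set of $\ell$ qubits in block $0$, let $3\le r\le\ell$, and put $m=\ell-r+2$. A \emph{tile} is a subset $Q\times C$ of $\Omega$, where $C$ is a set of $\binom m2$ strings of weight $r$ on $X$, and $Q$ is a set of strings on the other qubits that is connected under $\hat A$ moves.

\begin{lemma}\label{lem:tile}
For each tile there are a string $y^*\in Q$ and a layout with
\begin{equation}\label{eq:tilecost}
|Q||C|+O(|Q|MK+M^4)
\end{equation}
gates and depth $O(|Q|MK+M^4)$, with the following property. Given any vector of the sector, the angles can be chosen so that the circuit makes its amplitudes on $(Q\setminus\{y^*\})\times C$ vanish, and fixes every state of $\Omega$ outside the tile.
\end{lemma}

\begin{proof}
First suppose that $C$ is the set $C_0$ of weight-$r$ strings on $X$ that end in $r-2$ ones. These are the weight-two strings on the first $m$ qubits of $X$, which we call the work qubits. A \emph{fiber} is a subset of $\Omega$ obtained by fixing all other qubits. Each $\{y\}\times C_0$ is a fiber, and gates on the work qubits preserve the span of every fiber.

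Order $Q$ as $y_1,\dots,y_s=y^*$ so that each $y_i$ with $i<s$ has a later neighbor $y_i'$. Such an order is obtained by removing leaves from a spanning tree. Let $z\in C_0$ be the string that reads $110\cdots0$ on the work qubits, and let $R_i$ be a two-level rotation between the neighbors $(y_i,z)$ and $(y_i',z)$. For $i=1,\dots,s-1$, apply
\begin{equation}
U_i=S_i^{-1}\,R_i\,S_i\,\Gamma(V_i).
\end{equation}
Here $S_i\Gamma(V_i)$ is chosen by Lemma~\ref{lem:pair} for the current component on $\{y_i\}\times C_0$. The rotation $R_i$ then moves the one remaining amplitude out of that fiber. The fiber stays empty afterwards, since no later rotation involves it. Finally, apply $\Gamma((V_{s-1}\cdots V_1)^{-1})$.

On a fiber outside the tile, $R_i$ is the identity, so $U_i$ acts as $\Gamma(V_i)$. By Eq.~\eqref{eq:rep} the whole circuit is the identity there. The circuit contains $s$ factors $\Gamma$, with $s\binom m2$ gates and total depth $O(sM)$. The other factors have $O(sMK)$ gates.

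For general $C$, pair the strings of $C\setminus C_0$ with those of $C_0\setminus C$. Let $T$ be the product of quarter-turn two-level rotations on these pairs, obtained by applying Lemma~\ref{lem:two} to $X$ alone. It has $O(|C|M^2)=O(M^4)$ gates. It maps the span of $\{y\}\times C$ onto that of $\{y\}\times C_0$ for every $y\in Q$. Being orthogonal, it also maps the complement of the tile in the sector onto the complement of $Q\times C_0$. Conjugating the previous circuit by $T$ proves the lemma.
\end{proof}

We also need a way to combine layouts that do not fix the states outside their targets.

\begin{lemma}\label{lem:split}
Divide the qubits into an inner and an outer set, and let $y_1,\dots,y_s$ be the outer strings that occur in $\Omega$. Suppose that for each $y_i$ a layout on the inner qubits collapses the corresponding inner sector. Then these $s$ layouts, together with $s-1$ two-level rotations, collapse the full sector.
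\end{lemma}

\begin{proof}
For $i=1,\dots,s$, run the $i$th layout without controls, with angles chosen for the current component with outer string $y_i$. If $i<s$, move the one remaining amplitude of that component to a Fock state with outer string $y_s$. Inner gates do not change outer strings, so an emptied component stays empty.
\end{proof}

\section{Gate count for a single block}\label{app:one}

Here we prove Theorem~\ref{thm:main} for $K=1$. Write $w$ for the weight and $n_w=\binom Mw$. By symmetry, assume $w\le M/2$. For $w=0$ no gates are needed. For $w=1$, a binary tree of $M-1$ gates $\hat A$ collapses the sector in depth $\lceil\log_2M\rceil$ \cite{johri}. For $w\ge2$ we show that $n_w+O(n_w/M)$ gates and depth $O(n_w/M)$ suffice.

\emph{Weights $2\le w\le21$.} For $w=2$ use Lemma~\ref{lem:pair}. For $w\ge3$ apply Lemma~\ref{lem:split} recursively, with a single outer qubit. Let $\xi_w(M)$ be the larger of the depth and the number of gates in excess of $\binom Mw$. Then $\xi_w(w)=0$ and $\xi_2(M)=O(M)$. Since $w$ is bounded, the one rotation in each step costs $O(M)$ gates, and Pascal's rule gives
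\begin{equation}
\xi_w(M)\le\xi_w(M-1)+\xi_{w-1}(M-1)+O(M).
\end{equation}
By induction on $w$, $\xi_w(M)=O(M^{w-1})=O(n_w/M)$.

\emph{Weights $22\le w\le M/2$.} Put $t=\lfloor w/2\rfloor$ and $r=w-t$. Classify the strings by the position $j$ of their $t$th one. Class $j$ is the product of two sets. The first is the set $Q_j$ of $\binom{j-1}{t-1}$ prefixes of length $j$, which is connected under $\hat A$ moves. The second consists of all $\binom{M-j}{r}$ suffixes of weight $r$. Divide the suffixes into groups of size $\beta_j=\binom{M-j-r+2}{2}$, leaving fewer than $\beta_j$ over. Each group $C$ gives a tile $Q_j\times C$. Strings in no tile are called \emph{loose}.

We first bound the sum of $|Q|$ over all tiles. The identity $\binom{\ell}{r}\binom r2=\binom{\ell}{r-2}\binom{\ell-r+2}{2}$ gives
\begin{equation}\label{eq:sumQ}
\begin{split}
\sum_{\rm tiles}|Q|&\le\binom r2^{-1}\sum_j\binom{j-1}{t-1}\binom{M-j}{r-2}\\
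&\le\frac{\binom{M}{w-2}}{\binom r2}
=\frac{n_w\binom w2}{\binom r2\binom{M-w+2}{2}}=O\Big(\frac{n_w}{M^2}\Big).
\end{split}
\end{equation}
The second inequality counts strings of weight $w-2$ by the position of their $t$th one. The last step uses $r\geq w/2$ and $w\le M/2$.

Next let $\Lambda=\binom{M}{r+1}$. We claim that
\begin{equation}\label{eq:Lambda}
\Lambda=O(n_w/M^5).
\end{equation}
The ratio $n_w/\Lambda$ is the product of $(M-i+1)/i$ over $r+2\le i\le w$. It has $t-1\ge10$ factors, all at least $1$. If $w\le\sqrt M$, each factor is at least $\sqrt M/2$. If $w>\sqrt M$, at least $\sqrt M/4-3$ factors have $i\le3w/4$, and each of these is at least $5/3$. In both cases the product is at least a constant times $M^5$.

Now $\sum_j\binom{M-j}{r}\le\Lambda$ and $\sum_j|Q_j|\le\binom Mt\le\Lambda$. Hence the number of tiles and $\sum_{\rm tiles}|C|$ are both at most $\Lambda$. The number of loose strings and the size of any one tile are both at most $M^2\Lambda=O(n_w/M^3)$.

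Apply Lemma~\ref{lem:tile} to each tile in turn. The tiles are disjoint, so the terms $|Q||C|$ in Eq.~\eqref{eq:tilecost} sum to at most $n_w$. By Eqs.~\eqref{eq:sumQ} and~\eqref{eq:Lambda}, the other terms and the total depth are $O(n_w/M)$. The vector is now supported on the loose strings and the sets $\{y^*\}\times C$, a fixed collection of $O(n_w/M^3)$ strings. We merge their amplitudes by two-level rotations of $O(M^2)$ gates each. This adds $O(n_w/M)$ gates and completes the case $K=1$.

\section{Gate count for many blocks}\label{app:many}

\emph{Two counting estimates.} For $1\le k<K$, let $\alpha_j$ be the number of strings on blocks $k,\dots,K-1$ that carry $2^kj$ particles. It counts the ways of distributing $j$ units over $M$ modes of capacity $2^{K-k}-1$. Adding a unit to the first mode that is not full, or removing one from the first mode that is not empty, is at most $M$-to-one. Therefore
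\begin{equation}\label{eq:alpha}
\alpha_{j\pm1}\ge\alpha_j/M
\end{equation}
whenever $0\le j\pm1\le M(2^{K-k}-1)$.

Let $D^{(w)}$ be the number of states in $\Omega$ with $w$ ones in block $0$. For constants $w$ and $i$ with $w+2i\le\min(N,\Nmax-N)$,
\begin{equation}\label{eq:mass}
D^{(w)}+D^{(M-w)}=O(D/M^i).
\end{equation}
This is trivial if $M<w+2i$. Otherwise, Eq.~\eqref{eq:alpha} with $k=1$ gives
\begin{equation}
D\ge D^{(w+2i)}\ge D^{(w)}M^{-i}\binom{M}{w+2i}\Big/\binom Mw .
\end{equation}
The bound on $D^{(M-w)}$ follows by symmetry.

\emph{The layout.} By symmetry we assume $N\le\Nmax/2$. We discard the blocks with $2^k>N$, which are always empty. If any are discarded, then $N\le 2^K-1$ for the new $K$, so in all cases
\begin{equation}
2^{K-1}\le N\le\Nmax/2 .
\end{equation}
By Appendix~\ref{app:one} we may assume $K\ge2$.

If $N=2$, a state has either two ones in block $0$ or a single one in block $1$. Collapse the first part by Lemma~\ref{lem:pair} and the second by a binary tree. Each circuit acts trivially on the other part. One $\hat B$ gate merges the two remaining amplitudes. This takes $D+O(M)$ gates and depth $O(M)$, as required, since $D=\binom{M+1}2$.

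For $N\ge3$, apply Lemma~\ref{lem:split} recursively, with the highest remaining block as the outer set. Let $D_k$ be the number of strings on blocks $k,\dots,K-1$ that occur in $\Omega$. The resulting layout has two kinds of pieces.

First, it has one layout from Appendix~\ref{app:one} for each of the $D_1$ strings above block $0$. The dimensions of the corresponding sectors sum to $D$, so these layouts have at most $(1+O(1/M))D$ gates in total. Those with $2\le w\le M-2$ have total depth $O(D/M)$. The others have total depth at most $D^{(1)}+D^{(M-1)}$, which is $O(D/M)$ by Eq.~\eqref{eq:mass}.

Second, for each $1\le k<K$, it has at most $D_k$ two-level rotations on blocks $0,\dots,k$. By Lemma~\ref{lem:two}, it remains to show that
\begin{equation}\label{eq:goal}
\sum_{k=1}^{K-1}D_k\,Mk\,\min(Mk,N)=O(D/M).
\end{equation}

If $3\le N\le5$, then $K\le3$, $D=\Theta(M^N)$ and $D_k\le D_1=O(M^{\lfloor N/2\rfloor})$. Since $\lfloor N/2\rfloor\le N-2$, Eq.~\eqref{eq:goal} follows.

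If $N\ge6$, we claim that
\begin{equation}\label{eq:Dk}
D_k=O(2^{-k}D/M^3).
\end{equation}
This implies Eq.~\eqref{eq:goal}, because $\sum_kk^22^{-k}$ converges. For $k\le2$, use $D_2\le D_1=\sum_wD^{(w)}/\binom Mw$. The terms with $3\le w\le M-3$ sum to $O(D/M^3)$. So do the terms with $\min(w,M-w)=0,1,2$, by Eq.~\eqref{eq:mass} with $i=3,2,1$ respectively.

For $k\geq3$, put $\rho=2^{k-1}$ and $v_{\max}=M(2^k-1)$. Let $f(v)$ be the number of strings on blocks $0,\dots,k-1$ with $v$ particles, and let $v_j=N-2^kj$. Then $D=\sum_j\alpha_jf(v_j)$ and $D_k=\sum_j\alpha_j$, where both sums run over the $j$ with $\alpha_j>0$ and $0\le v_j\le v_{\max}$. Call such a $j$ \emph{central} if $\rho\le v_j\le v_{\max}-\rho$.

The numbers $f(v)$ are the coefficients of $(1+z+\dots+z^{2^k-1})^M$. They are symmetric and unimodal, because products of symmetric unimodal polynomials with nonnegative coefficients retain these properties \cite{stanley}. For central $j$, using $\rho\geq4$,
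\begin{equation}
f(v_j)\ge f(\rho)=\prod_{i=1}^{\rho}\frac{M-1+i}{i}\ge\frac{M^4}{24}\cdot\frac{\rho+1}{5}.
\end{equation}
Every $j$ in the sums is central or adjacent to a central index. Indeed, if $v_j<\rho$, then $j\ge1$ because $N\ge2^k$. The index $j-1$ is then central, since $2\rho\le v_{j-1}<3\rho$ and $v_{\max}\ge4\rho$. The case $v_j>v_{\max}-\rho$ is symmetric, because $\Nmax-N\geq 2^k$. By Eq.~\eqref{eq:alpha},
\begin{equation}
D_k\le(2M+1)\sum_{j\ {\rm central}}\alpha_j\le\frac{(2M+1)D}{f(\rho)}.
\end{equation}
This gives Eq.~\eqref{eq:Dk} and proves Theorem~\ref{thm:main}.

\section{Several states and complex amplitudes}\label{app:ext}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
Orthonormal $p$-tuples in $\mathbb R^D$ form a manifold of dimension $pD-p(p+1)/2$. The lower bound follows as in the main text.

For the upper bound, constants may depend on $K$. Consider each string above block $0$ that occurs in $\Omega$ and leaves a weight $22\le w\le M-22$ in block $0$. Tile the strings of block $0$ as in Appendix~\ref{app:one}, and append the upper string to the elements of each $Q$. If $w>M/2$, exchange the roles of $0$ and $1$ in block $0$. Lemma~\ref{lem:tile} still holds, because this exchange inverts the $\hat A$ gates on $X$, while Lemma~\ref{lem:two} supplies the rotations $R_i$ for any pair of neighbors.

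Call all other states loose. For $K=1$ the weight is always in the stated range. For $K\geq2$, Eq.~\eqref{eq:mass} with $i=3$ shows that only $O(D/M^3)$ states have $w\le21$ or $w\ge M-21$. Summing the estimates of Appendix~\ref{app:one}, there are $O(D/M^5)$ tiles, and $\sum_{\rm tiles}|Q|=O(D/M^2)$. The number of loose states, $\sum_{\rm tiles}|C|$, and the size of any one tile are each $O(D/M^3)$.

Enumerate $\Omega$ as $x_1,\dots,x_D$ so that every tile is an interval. Given orthonormal vectors $\psi_1,\dots,\psi_p$, stage $i$ sends the current image of $\psi_i$ to $|x_{D-i+1}\ra$ and fixes all later Fock states. By orthogonality, that image is supported on $x_1,\dots,x_{D-i+1}$. Apply Lemma~\ref{lem:tile} to each tile contained in this range. At most one tile is cut by the end of the range, so only $O(D/M^3)$ amplitudes remain. Merge them into $x_{D-i+1}$ by two-level rotations within the range, using at least one so that the final sign can be made positive.

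Stage $i$ has at most $D-i+1+O(D/M)$ gates. Summing over $i$ gives Eq.~\eqref{eq:frames}, since $D\geq M$ and $pD-p(p+1)/2\ge pD/2$. The reversed layout is the one required. Every circuit has determinant $1$ on the sector, so $p=D-1$ yields all of $SO(D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
Whenever a rotation or a tree gate merges two amplitudes, first align their phases with a gate $\mathrm{diag}(1,e^{i\varphi})$ on a qubit where the two strings differ. Within Lemma~\ref{lem:tile}, undo this gate right after $R_i$, so that the combination still fixes all other Fock states.

Equation~\eqref{eq:rep} holds for $V\in U(m)$, and a phase gate is $\Gamma$ of a diagonal matrix. The elimination in Appendix~\ref{app:tiles} then implements every such $\Gamma(V)$ with one phase gate per rotation and $m$ further phase gates. Youla's theorem \cite{youla} states that a unitary congruence brings any complex antisymmetric matrix to the normal form of Lemma~\ref{lem:pair} with all $\lambda_i\geq0$, so the circuit $S$ is unchanged.

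The rest of the construction applies as written. It adds at most $(1+O(1/M))D$ phase gates and changes the depth by a constant factor. Each $\hat A$ gate lies in $SO(4)$ and so costs at most two CNOTs \cite{vatan}. Each $\hat B$ gate costs $O(1)$ CNOTs \cite{bempa}. There are only $O(D/M)$ of the latter, because they occur only in the rotations counted by Eq.~\eqref{eq:goal} and once in the case $N=2$.
\end{proof}

\end{document}
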